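\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ub}[1]{\underline{#1}}
\newcommand{\sla}[1]{{#1}\!\!\!/}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\def\g{\gamma}

\begin{document}

\begin{frontmatter}

\title{Many-boson truncations of Pauli--Villars-regulated Yukawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dressed fermion of light-front Yukawa theory in $3+1$ dimensions with an arbitrary limit $N$ on the number of bosons. The theory has one Pauli--Villars fermion, one Pauli--Villars boson, and no fermion pairs. Earlier solutions stop at $N=2$. We prove that a normalizable solution exists at weak coupling for $N=3$. For every $N\geq4$, however, the one-boson wave function has a logarithmic endpoint divergence at order $g^7$, which mass and coupling renormalization do not remove. This holds when the dressed fermion and the boson have equal masses, and for all but isolated values of their ratio. The divergence determines a momentum-dependent kinetic-mass counterterm. With this counterterm we construct the dressed-fermion state for every $N$, and for the untruncated boson Fock space, whenever $|g|<g_0$. The bound $g_0$ depends on the masses but not on $N$. The truncation error in the bare mass, structure functions, radius, and anomalous moment is at most a constant times $(|g|/g_0)^{2N+2}$.
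\end{abstract}

\begin{keyword}
light-cone quantization \sep Pauli--Villars regularization \sep
Yukawa theory \sep Fock-space truncation
\PACS 11.10.Ef \sep 11.10.Gh \sep 11.15.Tk
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A Hamiltonian calculation of a bound state in quantum field theory must regulate the ultraviolet region and must limit the number of constituents. These two steps are not independent. A limit on the Fock space separates contributions that cancel in covariant perturbation theory, so a regulator that suffices for the full theory may not suffice for its truncations. Even when each truncation is finite, one needs to know that the results converge as more sectors are kept. Light-front quantization~\cite{review}, with its simple vacuum and boost-invariant wave functions, is a natural setting for both questions.

One approach is to repair the truncated Hamiltonian with counterterms. These may depend on the Fock sector~\cite{PHW,KMS08} and may contain whole functions of the transverse momenta~\cite{Wilson}. Another is to add Pauli--Villars (PV) fields~\cite{PV} and keep their quanta in the basis. In Yukawa theory without fermion loops, one PV fermion and one PV boson are enough for equivalence with the Feynman series, provided the remaining pair states are kept~\cite{PF,BHM}.

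Brodsky, Hiller, and McCartor dropped all pair states and solved for the dressed fermion, analytically with one boson~\cite{BHM03} and numerically with two~\cite{BHM}. Karmanov, Mathiot, and Smirnov combined PV fields with sector-dependent renormalization, again with two bosons, and then added one pair~\cite{KMS10,KMS12}. Quantum electrodynamics has been carried to two photons~\cite{CH}. As far as we know, the continuum equations for a spin-1/2 fermion have not been solved with more bosons; for a review, see~\cite{Hiller}. The expectation expressed in~\cite{BHM} is that every finite truncation is well defined.

This paper has three aims. The first is to find how far the equations of~\cite{BHM} can be extended as they stand. We show that they have a normalizable weak-coupling solution with three bosons, but that with four or more they diverge in perturbation theory. The divergence arises where the fermion's momentum fraction goes to zero, and it is present at finite PV masses.

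The second aim is to remove this divergence. It comes from a term $C(p^2)\g^+/2p^+$ in the fermion self-energy. We show that $C$ is not constant, so that a constant kinetic-mass counterterm cannot cancel it. Subtracting the whole function makes every truncation finite. The subtraction can be arranged so that the equations with at most three bosons are unchanged.

The third aim is to remove the limit on the number of bosons. We construct the state with all boson sectors and prove that the truncations converge to it geometrically. The main tool is an exponential bound on the sum of all skeleton graphs of a given order, although the number of such graphs grows factorially. The construction is for sufficiently weak coupling at fixed PV masses. We make no claim of convergence at the couplings used in~\cite{BHM,KMS12}.

We write $p^\pm=p^0\pm p^3$, $p^2=p^+p^--p_\perp^2$, $\ub{p}=(p^+,\vec p_\perp)$, $\g^\pm=\g^0\pm\g^3$, and $\Lambda_\pm=\g^\mp\g^\pm/4$. The physical boson mass $\mu_0$ is set to 1. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the dressed mass and the PV masses.

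Section~\ref{sec:Yukawa} puts the coupled equations in spinor form and states the bounds on their graphs. The one-boson self-energy is treated in Sec.~\ref{sec:one} and the divergence in Sec.~\ref{sec:four}. Section~\ref{sec:many} constructs the solution and proves convergence, and Sec.~\ref{sec:disc} discusses the results. The bounds are proved in Appendix~A, and the two-loop self-energy is analyzed in Appendix~B.

The mechanism of the divergence is due to Burkardt~\cite{Burkardt}. He showed that a $\g^+/p^+$ term in a self-energy causes a small-$p^+$ divergence at higher order, and that in planar models a constant kinetic-mass counterterm cures it. Here the term comes from a crossed graph and survives the PV subtractions. That the two-boson truncation depends on the orientation of the light front was found in~\cite{KMS10,KMS12}. There it is traced to the missing pair states, and the need for an orientation-dependent mass counterterm is anticipated. Related work on rotational symmetry can be found in~\cite{KK}. In the purely scalar Yukawa model, which has no $\g^+$ term, convergence has been tested numerically with up to three bosons~\cite{LKMV}.

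\section{Yukawa theory}
\label{sec:Yukawa}

The fermion masses are $m_i$ and the boson masses $\mu_j$, with index 0 for physical fields and 1 for PV fields. The Hamiltonian of~\cite{BHM} can be written
\begin{align}
P^-={}&\sum_{i\sigma}(-1)^i\!\int\! d\ub{p}\,\frac{m_i^2+p_\perp^2}{p^+}\,b^\dagger_{i\sigma}b_{i\sigma}
+\sum_j(-1)^j\!\int\! d\ub{q}\,\frac{\mu_j^2+q_\perp^2}{q^+}\,a_j^\dagger a_j \nonumber\\
&+g\sum\int\! d\ub{p}\,d\ub{q}\left[\frac{\bar u_{i\sigma}(\ub{p})u_{i'\sigma'}(\ub{p}+\ub{q})}{\sqrt{16\pi^3p^+q^+(p^++q^+)}}\,
b^\dagger_{i\sigma}(\ub{p})a_j^\dagger(\ub{q})b_{i'\sigma'}(\ub{p}+\ub{q})+\mathrm{h.c.}\right].
\end{align}
The (anti)commutators carry factors $(-1)^i$ and $(-1)^j$, and the $u_{i\sigma}$ are light-front spinors~\cite{LB} with $\bar u\g^+u=2p^+$. We fix the dressed mass $M>0$ and the PV masses $\mu_1>1$ and $m_1>\max(M,1)$. The bare mass $m_0$ is to be determined.

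Take the total momentum to be $P^+=1$, $P^-=M^2$, $\vec P_\perp=0$. Let $f_{i\sigma}$ be the coefficient of $b_{i\sigma}^\dagger a_{j_1}^\dagger\cdots a_{j_n}^\dagger|0\rangle/n!$ in the eigenstate. The bosons have on-shell momenta $q_l$, with $y_l=q_l^+$, and we leave their types $j_l$ implicit. To the fermion we assign the off-shell momentum $p=P-\sum_lq_l$, with $x=p^+>0$. The four functions $f_{i\sigma}$ are equivalent to one Dirac spinor,
\begin{equation}
\Psi_n=\prod_{l=1}^n\sqrt{16\pi^3y_l}\;\sum_{i\sigma}(-1)^i\,\frac{u_{i\sigma}(\ub{p})}{\sqrt x}\,f_{i\sigma}.
\end{equation}
The energy denominator of this sector is $(p^2-m_i^2)/x$, and
$\sum_\sigma u_{i\sigma}\bar u_{i\sigma}=\sla p+m_i+\g^+(m_i^2-p^2)/2x$.
The $\g^+$ terms therefore cancel in the sum over $i$, and the eigenvalue problem becomes
\begin{equation}\label{eq:coupled}
S^{-1}(p)\Psi_n=g\sum_{l=1}^n\Psi_{n-1}(\ldots,q_{l-1},q_{l+1},\ldots)+g\int d\rho(q)\,\Psi_{n+1}(q_1,\ldots,q_n,q).
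\end{equation}
Here
\begin{equation}
\int d\rho(q)=\int\frac{dy\,d^2q_\perp}{16\pi^3y}\sum_j(-1)^j,\qquad
S(p)=\frac1{\sla p-m_0}-\frac1{\sla p-m_1}.
\end{equation}
The sum over $j$ is always done before the integration, and all fermion momentum fractions are restricted to be positive. The inverse of $S$ is $V_S\,\sla p+W_S$, with
\begin{equation}
V_S=\frac{m_1+m_0}{m_1-m_0},\qquad W_S=-\frac{p^2+m_0m_1}{m_1-m_0}.
\end{equation}
The $N$-boson truncation sets $\Psi_n=0$ for $n>N$.

The physical state of~\cite{BHM} is obtained by discarding the zero-norm combinations of physical and PV quanta. Since $\Lambda_+u_{i\sigma}$ does not depend on $i$, its wave functions and their norms are
\begin{equation}\label{eq:phys}
\varphi_n=\sum_{j_1\ldots j_n}(-1)^{j_1+\cdots+j_n}\Lambda_+\Psi_n,\qquad
\|\varphi_n\|^2=\frac1{n!}\int\prod_l\frac{dy_l\,d^2q_{l\perp}}{16\pi^3y_l}\,|\varphi_n|^2 .
\end{equation}
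The probability of $n$ bosons is $\|\varphi_n\|^2/\|\varphi\|^2$, where $\|\varphi\|^2=\sum_n\|\varphi_n\|^2$. The boson structure functions and the axial coupling $g_A$ are expectation values in this state. The form factors $F_1$ and $F_2$ are given by overlaps of the states with $\vec P_\perp=0$ and $\vec P_\perp=\vec Q$, taken at equal boson momenta~\cite{BD}. The radius is $R=\sqrt{-6F_1'(0)}$, and the anomalous moment is $\kappa=F_2(0)$.

Iteration of (\ref{eq:coupled}) generates graphs, each a sequence of emissions and absorptions along the fermion line. Let $\cB_k$ be the set of bosons present after the $k$th vertex, not counting spectators. We call this the $k$th state. A graph is \emph{closed} if its last set is empty and \emph{open} otherwise. If a set occurs twice, the segment in between is a self-energy insertion. A graph is a \emph{skeleton} if its sets are all different and, apart from the end of a closed graph, nonempty.

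Summing the insertions in the usual way~\cite{Dyson} gives a dressed propagator $G_n=(S^{-1}-\Sigma_n)^{-1}$ for the sector with $n$ bosons, where
\begin{align}
\Sigma_n(p)&=\sum_{\text{closed skeletons}}g^{2L}\int\prod d\rho\;G_{n+|\cB_{2L-1}|}(p_{2L-1})\cdots G_{n+|\cB_1|}(p_1),\label{eq:Sigma}\\
\Psi_n&=\sum_{\text{open skeletons}}g^{v}\int\prod d\rho\;G_{|\cB_v|}(p_v)\cdots G_{|\cB_1|}(p_1)\,\Psi_0 .\label{eq:Psi}
\end{align}
Here $L$ counts loops and $v$ counts vertices. The momentum $p_k$ is the incoming momentum less that of the bosons in $\cB_k$. The second sum includes all assignments of the $n$ final bosons, and $G_n=0$ for $n>N$. The remaining equation is $G_0^{-1}(P)\Psi_0=0$.

Symmetry restricts the self-energy to the form
\begin{equation}\label{eq:ABC}
\Sigma_n(p)=A_n(p^2)\,\sla p+B_n(p^2)+C_n(p^2)\frac{\g^+}{2p^+}.
\end{equation}
To see this, use light-front boosts to set $p^+=1$ and $\vec p_\perp=0$. Transverse rotations and reflections then allow only $1$, $\g^\pm$, and $\g^0\g^3$. Reversing the order of all Dirac matrices maps each skeleton to its mirror image and changes the sign of $\g^0\g^3$, so that term is absent. Suppressing the index $n$, we put $V=V_S-A$ and $W=W_S-B$ and find
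\begin{equation}\label{eq:G}
G=\alpha\,\sla p+\beta+c\,\frac{\g^+}{2p^+},\qquad
(\alpha,\beta,c)=\frac{(-V,W,C)}{\Delta},
\end{equation}
where $\Delta=W^2-V^2p^2+VC$. Without the self-energy, $\Delta$ reduces to
\begin{equation}
\Delta_S=\frac{(p^2-m_0^2)(p^2-m_1^2)}{(m_1-m_0)^2}.
\end{equation}
We call $G$ \emph{covariant} if $c=0$.

We can now state the bounds. Put $s_*=(M+\frac14)^2$, and fix $t_*$ with $(M-\frac14)_+^2<t_*<M^2$, where $(\cdot)_+$ is the positive part. A propagator is \emph{admissible} if $\alpha$, $\beta$, and $c$ are analytic for $\re t<t_*$ and
\begin{equation}
\|G\|\equiv\sup_{\re t<t_*}\left[(1+|t|)^2|\alpha(t)|+(1+|t|)\big(|\beta(t)|+|c(t)|\big)\right]<\infty .
\end{equation}
A \emph{peak} is a state that is entered by an emission and left by an absorption. In any skeleton other than the one-loop graph, a peak contains at least two bosons.

Suppose that all propagators satisfy $\|G\|\le K$, and that those at peaks are covariant, except possibly in the one-loop graph. Appendix~A proves that there is a constant $K_0$, depending only on $M$, $m_1$, $\mu_1$, with the following properties.
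\begin{itemize}
\item[(I)] Let $p^+=1$, $\vec p_\perp=0$, and $p^2=s$ with $\re s<s_*$. The closed skeletons with $L$ loops converge absolutely and are analytic in $s$. The sum of their matrix norms is at most $|g|^{2L}K_0^{2L}K^{2L-1}$.
\item[(II)] The open skeletons with $v$ vertices contribute at most $(K_0K|g|)^v|\Psi_0|$ to $\|\varphi_n\|$. This remains true, with analytic dependence, for small complex $\vec P_\perp=\vec Q$. If $K_0K|g|<1$, the series (\ref{eq:Psi}) also converges absolutely, almost everywhere, for each choice of boson types.
\end{itemize}
Both bounds hold for any subset of the graphs, and with different propagators in different positions.

\section{One-boson truncation}
\label{sec:one}

With one boson the self-energy consists of the one-loop graph. For the bare propagator it is known that $C=0$~\cite{BHM03,KMS10}. We need this for any admissible covariant propagator $G=\alpha\,\sla p+\beta$. Comparison of the $\g^+$ and $\g^-$ components at $p^+=1$, $\vec p_\perp=0$ gives
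\begin{equation}
C(s)=g^2\int d\rho(q)\,\alpha(p_1^2)\,(p_1^--s\,p_1^+)=g^2\int d\rho(q)\,\alpha(p_1^2)\,(sy-q^-).
\end{equation}
Since $p_1^2=s+\mu_j^2-sy-q^-$ and $q^-=(\mu_j^2+q_\perp^2)/y$, we have $(sy-q^-)/y=-\partial p_1^2/\partial y$. The $y$ integral is therefore $-\int_{-\infty}^{-q_\perp^2}\alpha(t)\,dt$. This does not depend on $\mu_j$, and the sum over $j$ vanishes.

It follows that $C_n=0$ for $n\geq N-1$. For $n\le N-2$,
\begin{equation}
C_n=g^4C^{(4)}+O(g^6),
\end{equation}
where $C^{(4)}$ comes from the only two-loop skeleton, the crossed graph, evaluated with $m_0=M$.

\section{Four-boson truncation}
\label{sec:four}

The function $C^{(4)}$ does not vanish. Appendix~B shows that for $M=1$, the case computed in~\cite{BHM}, its behavior below the threshold $s=4$ is
\begin{equation}\label{eq:thr}
C^{(4)}(s)=\sum_{k=0}^3d_k\,\delta^{k/2}-\frac{1-1/m_1}{96\pi^3}\,\delta^{3/2}\ln\delta+o(\delta^{3/2}),\qquad\delta=1-\frac s4,
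\end{equation}
with constants $d_k$. Hence $C^{(4)}$ is not constant, whatever the PV masses. The appendix also shows that, for given PV masses, it is not constant for any $M$ outside a set of isolated values. We exclude those values in this section.

Let $N\geq4$. We expand in $g$, with $m_0=M+O(g^2)$ and with $\Lambda_+\Psi_0$ fixed to be a unit spinor $\chi$ of positive helicity. The propagators are covariant through order $g^2$. At order $g^4$, those with $n\le N-2$ acquire the term $g^4c^{(4)}\g^+/2p^+$, where $c^{(4)}=C^{(4)}/\Delta_S$. In particular, $G_2$ has this term.

Through order $g^6$, the new term can enter a self-energy only in the one-loop graph. By (I) and (\ref{eq:G}), the quantities $m_0$, $\Psi_0$, and $G_n$ ($n\geq1$) are then finite through this order, and the Taylor coefficients of $G_n$ are admissible.

In $\varphi_1$ through order $g^7$, the new term can occupy a peak only in an open skeleton with three vertices. There is one such skeleton, in which $q'$ is emitted, $q$ is emitted, and $q'$ is absorbed. By (II), every other contribution to $\varphi_1$ through order $g^7$ has finite norm. The exceptional contribution to $\Psi_1$ is
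\begin{equation}\label{eq:bad}
g^7S(P-q)\int d\rho(q')\,\frac{c^{(4)}\big((P-q-q')^2\big)}{2(1-y-y')}\,\g^+S(P-q')\,u,
\end{equation}
where $u=(1+M\g^+/2)\chi$.

To evaluate it, we need the coefficient of $g$ in $\varphi_1$. With $\alpha$ and $\beta$ those of $S$, taken at $(P-q)^2$, this is
\begin{equation}
\varphi^{(1)}(y,\vec q_\perp)=\sum_j(-1)^j\big[(1-y)M\alpha+\beta\big]\chi+w\,\vec\g_\perp\!\cdot\vec q_\perp\,\chi,\qquad w=\sum_j(-1)^j\alpha .
\end{equation}
The second term is the helicity-flip part. The function $w(y,q_\perp)$ is nowhere zero, because $\alpha(t)$ is strictly monotonic for $t<m_0^2$.

Now impose $1-y-y'>\epsilon$ in (\ref{eq:bad}). At the endpoint, the argument of $c^{(4)}$ tends to $-|\vec q_\perp+\vec q_\perp^{\,\prime}|^2$ for either boson type. The function $c^{(4)}$ is bounded, and $\varphi^{(1)}$ is integrable in $\vec q_\perp^{\,\prime}$, so we may take the limit under the transverse integral. Projecting as in (\ref{eq:phys}), we find that the coefficient of $g^7$ in $\varphi_1$ is
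\begin{equation}\label{eq:div}
\ln\frac1\epsilon\left[\frac{w(y,q_\perp)}{16\pi^3}\int d^2q'_\perp\,c^{(4)}\big(-|\vec q_\perp+\vec q_\perp^{\,\prime}|^2\big)\,\varphi^{(1)}(1-y,\vec q_\perp^{\,\prime})+o(1)\right].
\end{equation}

The convolution in (\ref{eq:div}) is not identically zero for any $y$. Indeed, $c^{(4)}(-k_\perp^2)$ is square integrable, and it is nonzero because $C^{(4)}$ is analytic and nonconstant. The Fourier transform of $w\,\vec q_\perp$ is a nonzero combination of four Bessel functions $K_1$, times a unit vector. It is real analytic away from the origin and so is nonzero almost everywhere. The product of the two transforms therefore cannot vanish identically.

Thus \emph{for every $N\geq4$, the physical one-boson wave function diverges logarithmically at order $g^7$.}

The usual renormalizations cannot absorb this divergence. The bare mass is already fixed by $M$. A change in $g$ or in the normalization adds a multiple of $\varphi^{(1)}$, whose flip part is $w$ times a linear function of $\vec q_\perp$. The flip part of (\ref{eq:div}) is instead $w$ times a bounded, nonzero function.

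Suppose next that we add a term $g^4\tilde C(p^2)\g^+/2p^+$ to $S^{-1}$ in the two-boson sector, with $\tilde C/\Delta_S$ obeying the conditions on $c$. The same argument applies with $C^{(4)}-\tilde C$ in place of $C^{(4)}$. Finiteness then requires $\tilde C=C^{(4)}$, and so no constant will do.

\section{Many-boson truncations}
\label{sec:many}

\subsection{Effective equations}

We extend the required counterterm to all orders by replacing (\ref{eq:coupled}) with
\begin{equation}\label{eq:mod}
\left[S^{-1}(p)+\theta_nC_n(p^2)\frac{\g^+}{2p^+}\right]\Psi_n=g\sum_l\Psi_{n-1}+g\int d\rho\,\Psi_{n+1}.
\end{equation}
The propagators are now
\begin{equation}\label{eq:Gmod}
G_n^{-1}=S^{-1}-A_n\,\sla p-B_n-(1-\theta_n)\,C_n\frac{\g^+}{2p^+},
\end{equation}
and $A_n$, $B_n$, $C_n$ are computed from them by (\ref{eq:Sigma}). For finite $N$, this defines the counterterms recursively, from $n=N$ downward. For $N=\infty$, it is a self-consistency condition. No free parameter is introduced. A Feynman self-energy has no $\g^+/p^+$ term, so the counterterm supplies this one part of what the omitted pair states would contribute.

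We require $\theta_n=1$ for $n\geq2$, and allow two choices for the lowest sectors. The \emph{uniform} choice is $\theta_0=\theta_1=1$. The \emph{minimal} choice is $\theta_0=\theta_1=0$. Since $C_n=0$ for $n\geq N-1$, the minimal choice adds nothing when $N\le3$, and (\ref{eq:mod}) is then exactly the system of~\cite{BHM}. With either choice, $G_n$ is covariant for $n\geq2$, so the hypothesis on peaks in (I) and (II) is met.

\subsection{Method of solution}

Let $1\le N\le\infty$, and let $g$ and $m_0$ be complex, with $|m_0-M|\le\eta$. Consider sequences $(\Sigma_n)_{1\le n\le N}$ of the form (\ref{eq:ABC}). We require them to be analytic for $\re s<s_*$, with matrix norm at most $\eta$ at $p^+=1$, $\vec p_\perp=0$. They form a complete metric space under the supremum over $n$ and $s$.

For such a sequence, $|A_n|,|B_n|\lesssim\eta$ and $|C_n|\lesssim\eta(1+|s|)$. On the half-plane $\re t<t_*$ we then have
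\begin{equation}
|\Delta_S|\gtrsim(1+|t|)^2,\qquad|\Delta-\Delta_S|\lesssim\eta(1+|t|).
\end{equation}
Fix $\eta$ small enough that $|\Delta|\gtrsim(1+|t|)^2$. By (\ref{eq:G}), each $G_n$ is admissible, with $\|G_n\|\le K$ for a fixed $K$, and is a Lipschitz function of $\Sigma_n$.

Insert these propagators into (\ref{eq:Sigma}). By (I), the new self-energies are $\lesssim|g|^2$ for small $g$. An $L$-loop graph is linear in each of its $2L-1$ propagators, so (I) also bounds the Lipschitz constant of the map by a constant times $\sum_L2L(K_0K|g|)^{2L}$. For $|g|\le g_0$, with $g_0$ independent of $N$, the map is therefore a contraction of the space into itself. Its fixed point is a uniform limit of iterates and is analytic in $g^2$ and $m_0$. The same sum gives $\Sigma_0=O(g^2)$.

The bare-fermion equation has a solution when the function $\Delta$ for $n=0$ vanishes at $p^2=M^2$. At $g=0$, this function has a simple zero at $m_0=M$. After a decrease of $g_0$, Rouch\'e's theorem gives exactly one zero $m_0(g)$ in the disk. It is analytic in $g^2$ and real for real $g$. The solution with $J_z=1/2$ is
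\begin{equation}
\Psi_0=\left(1-\frac{W}{2V}\g^+\right)\chi .
\end{equation}
For $\vec P_\perp=\vec Q$ we apply a transverse boost, which is linear in $\vec Q$. We now define $\Psi_n$ by (\ref{eq:Psi}). Taking $K_0Kg_0\le1/2$, we obtain from (II)
\begin{equation}\label{eq:decay}
\|\varphi_n\|\lesssim\left(\frac{|g|}{2g_0}\right)^n .
\end{equation}

It remains to check that these amplitudes satisfy (\ref{eq:mod}). Substitute (\ref{eq:Psi}) into its right-hand side. Each term is an open skeleton followed by one more vertex, and there are two cases.
\begin{itemize}
\item The final set of bosons has not occurred before. The term is then an open skeleton for $\Psi_n$ with its last propagator removed, and each such graph arises once. These terms add up to $G_n^{-1}\Psi_n$. For $n=0$ there are none, in agreement with $G_0^{-1}\Psi_0=0$.
\item The last vertex is an absorption that restores the set of a unique earlier state. The term is then an open skeleton ending in that state, followed by a closed skeleton, and each such pair arises once. These terms add up to $\Sigma_n\Psi_n$.
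\end{itemize}
Both sums converge absolutely, almost everywhere, by (I) and (II). Their total is $(G_n^{-1}+\Sigma_n)\Psi_n$, which is the left-hand side of (\ref{eq:mod}).

\subsection{Results}

We have shown that \emph{for $|g|<g_0$ and every $N\le\infty$, the system (\ref{eq:mod}) has a normalizable solution of mass $M$, analytic in $g$, whose sectors obey (\ref{eq:decay}).} With the minimal choice and $N=3$, this solves the three-boson truncation of the unmodified theory. With the uniform choice and $N=\infty$, uniqueness of the fixed point implies that all $G_n$ are equal. The constituent fermion then has the dressed mass $M$ in every sector.

To estimate the truncation error, we compare Taylor series for finite and infinite $N$. A closed skeleton with $L$ loops that starts in sector $n$ reaches at most sector $n+L$. Downward induction on $n$ then gives, at fixed $m_0$,
\begin{equation}
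\Sigma_n^{(N)}-\Sigma_n^{(\infty)}=O(g^{2(N-n+1)}).
\end{equation}
In particular, the values of $m_0(g)$ and $\Psi_0$ differ only at order $g^{2N+2}$. An open skeleton that visits sector $n'$ and ends in sector $n$ has at least $2n'-n$ vertices. Hence
\begin{equation}\label{eq:order}
\varphi_n^{(N)}-\varphi_n^{(\infty)}=O(g^{2N+2-n})\qquad(n\le N).
\end{equation}

Let $\mathcal O$ be an operator that conserves boson number and has norm $\lesssim n+1$ in sector $n$. Its expectation value continues to complex $g$ as
\[
\langle\mathcal O\rangle=\frac{\langle\varphi(\bar g),\mathcal O\varphi(g)\rangle}{\langle\varphi(\bar g),\varphi(g)\rangle}.
\]
After a final decrease of $g_0$, the denominator has modulus at least $1/2$. Then $\langle\mathcal O\rangle$ is analytic and bounded for $|g|<g_0$, uniformly in $N$. By (\ref{eq:decay}) and (\ref{eq:order}), its values for $N$ and $\infty$ agree through order $g^{2N+1}$. The Schwarz lemma now gives
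\begin{align}
\|\varphi^{(N)}-\varphi^{(\infty)}\|&\lesssim(|g|/g_0)^{N+1},\label{eq:res1}\\
|m_0^{(N)}-m_0^{(\infty)}|+|\langle\mathcal O\rangle^{(N)}-\langle\mathcal O\rangle^{(\infty)}|&\lesssim(|g|/g_0)^{2N+2},\label{eq:res2}
\end{align}
with constants independent of $N$ and $g$.

Equation (\ref{eq:res2}) covers the sector probabilities, $g_A$, and the mean boson number. Taking $\mathcal O=\sum_lh(y_l)$ with $|h|\le1$, times a projector on fermion helicity, shows that the structure functions converge in $L^1$ at the same rate. By (II), the argument also applies to the form-factor overlaps, uniformly for small complex $\vec Q$. Cauchy's estimate for their derivatives at $\vec Q=0$ then gives the same error bound for $R^2$ and $\kappa$.

Finally, $R^2=rg^2+O(g^4)$ uniformly in $N$, where
\[
r=\frac32\int\frac{dy\,d^2q_\perp}{16\pi^3y}\,y^2\,|\vec\nabla_\perp\varphi^{(1)}|^2>0 .
\]
The coupling can therefore be fixed by any sufficiently small radius, which is the renormalization condition used in~\cite{BHM}.

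\section{Discussion}
\label{sec:disc}

We have extended the two-boson solution of PV-regulated Yukawa theory to any number of bosons, at weak coupling. Three bosons need no change in the Hamiltonian. With four or more, the PV fields no longer suffice, because omission of the pair states leaves a $\g^+/p^+$ term in the propagator of the two-boson sector. Once that term is subtracted, the untruncated state exists and the truncations approach it geometrically. The bounds on the truncation error and on the weight of the first omitted sector are of the same order, $g^{2N+2}$. This supports the use of that weight as an error estimate, as proposed in~\cite{BHM}.

These results have several limits. The constants grow with the PV masses, and we have not obtained a useful numerical value for $g_0$ or a limit of infinite PV mass. The divergence is established in perturbation theory. It rules out a solution with a finite weak-coupling series, but not a limit $\epsilon\to0$ that is nonanalytic in $g$. The counterterm depends on the off-shell momentum, so (\ref{eq:mod}) is an energy-dependent effective equation. It does not restore the covariance of the vertex, and we have not analyzed its combination with the vertex counterterms of~\cite{KMS12}.

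For numerical work, the divergence is suppressed by $g^6$ relative to the leading wave function and grows only with the logarithm of the longitudinal resolution. It could easily be mistaken for slow convergence. The function needed to cancel it in the four-boson truncation is the $\g^+$ part of the two-boson self-energy, which existing methods can compute. It would be worthwhile to look for the same term in quantum electrodynamics before that calculation is extended to four photons.

\section*{Appendix A: Bounds on skeleton sums}

We first prove (I) for graphs whose peaks carry covariant propagators. For a boson $l$, put $\omega_l=(1+q_{l\perp}^2)/y_l$. For the $k$th state, put
\begin{equation}
x_k=p_k^+,\quad E_k=|s|+\sum_{l\in\cB_k}\omega_l,\quad\xi_k=x_kE_k,\quad D_k=1+p_{k\perp}^2+\xi_k,
\end{equation}
and $\hat\xi_k=\min(1,\xi_k)$. At the two ends, $x_0=x_{2L}=1$. For an emission leading from state $k$ to state $k+1$, we write $z=x_{k+1}/x_k$.

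\emph{Kinematics.}
Allow the mass squared of each boson $l$ to be any complex number within a distance $(1+q_{l\perp}^2)/2$ of the interval $[1,\mu_1^2]$. Then $\re q_l^-\geq\omega_l/2$ and $|q_l^-|\lesssim\omega_l$. We also have $\sum_{\cB_k}\omega_l\geq1/(1-x_k)$, and $xs_*-x/[4(1-x)]\le(M-\frac14)_+^2$ for $0<x<1$. Therefore
\begin{equation}\label{eq:kin}
\re p_k^2\le\left(M-\tfrac14\right)_+^2-\frac{x_k}4\sum_{l\in\cB_k}\omega_l-p_{k\perp}^2 .
\end{equation}
Every propagator is thus evaluated inside its half-plane of analyticity. Since $x_k|s|\le|p_k^2|+p_{k\perp}^2+x_k\sum_l|q_l^-|$, it follows that
\begin{equation}\label{eq:kin2}
1+|p_k^2|\gtrsim D_k,\qquad|p_k^-|\lesssim E_k .
\end{equation}

\emph{Boson types.}
The alternating sum over the type of boson $l$ is the integral over $[1,\mu_1^2]$ of a derivative with respect to its mass squared. We apply Cauchy's estimate in all these variables at once. The sum over types is then bounded by
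\begin{equation}\label{eq:types}
\prod_l\frac{2(\mu_1^2-1)}{1+q_{l\perp}^2}
\end{equation}
times the supremum of the integrand over the complex masses just described.

\emph{Spin.}
Let $T_\lambda=\lambda^{-1/2}\Lambda_++\lambda^{1/2}\Lambda_-$ and $\|X\|_\lambda=\|T_\lambda XT_\lambda^{-1}\|$. Conjugation by $T_\lambda$ multiplies $\g^\pm$ by $\lambda^{\pm1}$ and leaves $\vec\g_\perp$ unchanged. Hence
\[
\|\sla p\|_\lambda\le\lambda|p^-|+p^+/\lambda+|\vec p_\perp|,\qquad\|\g^+/2p^+\|_\lambda=\lambda/p^+ .
\]
Choose $\lambda_k=x_k+1/E_k$ at a peak and $\lambda_k=x_k$ elsewhere. Since $c=0$ at peaks, (\ref{eq:kin2}) gives $\|G(p_k)\|_{\lambda_k}\lesssim K/D_k$ for every $k$.

Passing from one norm to the next costs $\max(\lambda_k/\lambda_{k+1},\lambda_{k+1}/\lambda_k)^{1/2}$. If all $\lambda_k$ were equal to $x_k$, the product of these costs would be $\prod z^{-1}$, taken over emissions, because $x_0=x_{2L}$. At a peak, $1/E_k\le y_l$ for every $l\in\cB_k$, so $x_k\le\lambda_k\le x_{k\pm1}$. The neighbors of a peak are not peaks. Our choice therefore multiplies the cost by $x_k/\lambda_k\le\hat\xi_k$ for each peak. With a constant $K_1$,
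\begin{equation}\label{eq:spin}
\|G(p_{2L-1})\cdots G(p_1)\|\le\prod_{k=1}^{2L-1}\frac{K_1K}{D_k}\prod_{\rm emissions}\frac1z\prod_{\rm peaks}\hat\xi_k .
\end{equation}

\emph{The skeleton condition.}
Each factor $1/z$ is singular at $z=0$, and only the peaks carry a compensating factor. We now transfer such a factor to every emission.

Call a state \emph{rising} if it is both entered and left by emissions. For a rising state $j$, let $k(j)>j$ be the first state that is left by absorbing a member of $\cB_j$. Fix a state $k$, left by absorbing the boson $l$, and let $j_1<\cdots<j_r$ be the rising states with $k(j)=k$. None of their sets loses a member before $k$, and the sets of a skeleton are all different. Therefore
\[
l\in\cB_{j_1}\subsetneq\cB_{j_2}\subsetneq\cdots\subsetneq\cB_{j_r}\subsetneq\cB_k .
\]
If $\cB_j\subsetneq\cB_{j'}$, an additional boson has $y\le x_j$, so $E_{j'}\geq E_j+1/x_j\geq E_j/\hat\xi_j$. Multiplying these inequalities along the chain, we obtain
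\begin{equation}\label{eq:chain}
\prod_{i=1}^r\hat\xi_{j_i}^{-1}\le\frac{E_k}{E_{j_1}}\le\frac{E_k}{E_k^l}.
\end{equation}
Here $E_k^l$ is $|s|$ plus the sum of $\omega_{l'}$ over those $l'\in\cB_k$ that were emitted no later than $l$. All of these belong to $\cB_{j_1}$, which gives the second inequality. If $r=0$, the bound by $E_k/E_k^l$ holds trivially.

Every state entered by an emission is either a peak or rising. Using $\hat\xi\le\hat\xi^{1/2}$, we conclude that
\begin{equation}\label{eq:transfer}
\prod_{\rm peaks}\hat\xi_k\le\prod_{\rm emissions}\hat\xi_{k+1}^{1/2}\prod_{\rm absorptions}\left(\frac{E_k}{E_k^l}\right)^{1/2},
\end{equation}
where each vertex leads from state $k$ to state $k+1$. The factor for the last absorption is 1.

\emph{Absorptions.}
Assign each factor $1/D_{k+1}$ to the vertex that precedes it. If this vertex absorbs $l$, then $x_{k+1}\geq y_l$, so
\[
D_{k+1}\geq1+y_l(E_k-\omega_l)\geq E_k/\omega_l .
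\]
The sum over the choice of the absorbed boson is therefore bounded by
\begin{equation}\label{eq:abs}
\sum_{l\in\cB_k}\frac{\omega_l}{E_k}\left(\frac{E_k}{E_k^l}\right)^{1/2}\le\int_0^1\frac{dt}{\sqrt t}=2,
\end{equation}
however many bosons are present. This step removes the factorial growth. It is the counterpart of the familiar bound on an annihilation operator by the square root of the free Hamiltonian.

\emph{Emissions.}
At an emission, $dy/y=dz/(1-z)$ and $\xi_{k+1}=z[\xi_k+(1+q_\perp^2)/(1-z)]$. By (\ref{eq:types}), (\ref{eq:spin}), and (\ref{eq:transfer}), the integral to be bounded is at most a constant times
\begin{equation}\label{eq:em}
\int\frac{d^2q_\perp}{(1+q_\perp^2)(1+|\vec p_{k\perp}-\vec q_\perp|^2)^{1/4}}\int_0^1\frac{dz}{z(1-z)}\min\left(\xi_{k+1}^{1/2},\xi_{k+1}^{-3/4}\right).
\end{equation}
For $z\le\frac12$, $\xi_{k+1}$ lies between $zU$ and $2zU$, where $U=\xi_k+1+q_\perp^2$. That part of the $z$ integral is bounded independently of $U$. For $z\geq\frac12$, we use $\xi_{k+1}\geq1/[2(1-z)]$. The transverse integral is bounded by H\"older's inequality with exponents $5/4$ and $5$. Thus (\ref{eq:em}) is bounded uniformly in the state $k$.

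The majorant we have constructed is positive, so we may now drop the skeleton condition. There are at most $4^L$ sequences of emissions and absorptions. For each one, we sum and integrate from the last vertex to the first, using (\ref{eq:abs}) and (\ref{eq:em}). This gives the bound in (I). Analyticity follows from the theorems of Fubini and Morera.

\emph{The one-loop graph.}
The term not yet covered is $\int d\rho\,c(p_1^2)\g^+/2x_1$. By (\ref{eq:kin}), $t_*-\re p_1^2\gtrsim(1+q_\perp^2)/y$. Cauchy's estimate then gives $|c'(p_1^2)|\lesssim Ky^2/(1+q_\perp^2)^2$. The two boson types give values of $p_1^2$ that differ by $x_1(\mu_1^2-1)/y$. The term is therefore $\lesssim K\int dy\,d^2q_\perp(1+q_\perp^2)^{-2}$, which completes the proof of (I).

\emph{Open graphs.}
Treat the last state $v$ of an open skeleton as a state that is not a peak, with $\lambda_v=x_v$, and use $|\Lambda_+\Psi|\le x_v^{1/2}|T_{x_v}\Psi|$. The squared norm in (\ref{eq:phys}) is a sum over pairs of open skeletons. Join the first to the mirror image of the second. The factor $1/n!$ cancels the simultaneous relabelings of the final bosons, so each resulting closed graph with $2v$ vertices is counted once.

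Its integrand is bounded as in (\ref{eq:types}) and (\ref{eq:spin}), with three changes. There is an additional factor $x_v$. The middle state $v$ is not counted as a peak. The factor $1/D_v$, and the factors (\ref{eq:types}) for the bosons in $\cB_v$, occur twice; we bound the second copy of each by a constant.

Each half of the graph is a skeleton, so (\ref{eq:chain}) applies to every rising state $j$ for which $j$ and $k(j)$ both lie before $v$ or both lie after it. The states still to be treated are those $j_1<\cdots<j_r\le v$ that are entered by an emission and have $\cB_{j_i}\subset\cB_v$. Put $x_{j_0}=1$. The boson emitted on entering $j_i$ has $y\le x_{j_{i-1}}$, so $\hat\xi_{j_i}\geq x_{j_i}/x_{j_{i-1}}$. Hence
\[
x_v\prod_{i=1}^r\hat\xi_{j_i}^{-1/2}\le x_v^{1/2}\le1 .
\]
The additional factor $x_v$ thus restores (\ref{eq:transfer}). Equations (\ref{eq:abs}) and (\ref{eq:em}) then bound the squared norm by $(K_0K|g|)^{2v}|\Psi_0|^2$.

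If the types of the final bosons are held fixed, the same proof applies with the weight $\prod_l(1+q_{l\perp}^2)^{-1}$ inserted in the norm. It bounds the whole spinor $x^{1/2}T_x\Psi_n$, which gives absolute convergence almost everywhere.

Finally, let $\vec P_\perp=\vec Q$ and $P^-=M^2+Q^2$, with $\vec Q$ complex. Define $D_k$ with the total boson transverse momentum $\vec k_\perp$ in place of $\vec p_{k\perp}$. The change in $\re p_k^2$ is at most $k_\perp^2/2+4|\vec Q|^2$. For small $|\vec Q|$, the arguments remain in the half-plane $\re t<t_*$ and (\ref{eq:kin2}) still holds. This completes the proof of (II).

\section*{Appendix B: The crossed self-energy}

Take $m_0=M$ and an incoming momentum $P$ with $0<P^2=s<(M+1)^2$. Constants in this appendix may depend on $s$, locally uniformly. The crossed graph is
\begin{equation}
\int d\rho(q)\,d\rho(q')\,\theta(p_2^+)\,S(p_3)S(p_2)S(p_1),
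\end{equation}
with $p_1=P-q$, $p_2=P-q-q'$, and $p_3=P-q'$. We write $S(p_k)=\alpha_k\,\sla p_k+\beta_k$.

\emph{Convergence.}
Below threshold we have $M^2-p_k^2\gtrsim D_k$, so (\ref{eq:spin}) bounds the integrand by a constant times $\hat\xi_2/(x_2D_1D_2D_3)$. Use $D_1\gtrsim(1+q_\perp^2)/y$, the corresponding bound for $D_3$, and $\hat\xi_2\lesssim(x_2\omega\omega')^{1/4}$. Including the measure, the integrand is then bounded by a constant times
\[
x_2^{-3/4}(yy')^{-1/4}(1+q_\perp^2)^{-3/4}(1+q_\perp^{\prime2})^{-3/4}(1+|\vec q_\perp+\vec q_\perp^{\,\prime}|^2)^{-1}.
\]
This is integrable, by Young's convolution inequality with all exponents equal to $3/2$. Each choice of boson types therefore converges separately, and we may use the rotationally invariant form $d^3q/(16\pi^3q^0)$ of the measure.

\emph{Reduction to the endpoint.}
In the rest frame of $P$, the vector part of $S(p_3)S(p_2)S(p_1)$ has the spatial components $\vec F=h_1\vec p_1+h_3\vec p_3$, where
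\begin{equation}
h_1=\alpha_1\alpha_2\alpha_3\,(p_3^2-P\cdot p_3)+\alpha_1\beta_2\beta_3+\beta_1\alpha_2\beta_3
\end{equation}
and $h_3$ follows from $1\leftrightarrow3$. The $\g^3$ component of (\ref{eq:ABC}) gives
\begin{equation}
C^{(4)}=-2\sqrt s\int d\rho\,d\rho'\;\theta(p_2^0+\vec n\cdot\vec p_2)\,\vec n\cdot\vec F,
\end{equation}
with $\vec n=\hat z$. By rotational invariance the integral does not depend on the unit vector $\vec n$, so we may average over it. The two expressions
\[
\theta(p^0+\vec n\cdot\vec p)\,\vec n\cdot\vec F\qquad\text{and}\qquad\tfrac12\,\delta(p^0+\vec n\cdot\vec p)\left[\vec p\cdot\vec F-(\vec n\cdot\vec p)(\vec n\cdot\vec F)\right]
\]
have the same average, namely $\vec p\cdot\vec F\,(-p^2)_+/4|\vec p\,|^3$. Replacing the first by the second, we obtain
\begin{equation}\label{eq:boundary}
C^{(4)}=-\int d\rho\,d\rho'\;\delta(1-y-y')\,(\vec q_\perp+\vec q_\perp^{\,\prime})\cdot(h_1\vec q_\perp+h_3\vec q_\perp^{\,\prime}).
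\end{equation}
The replacement is justified because (\ref{eq:boundary}) also converges absolutely. The function multiplying the delta function is bounded by a constant times
\[
(D_1D_3)^{-1}\left[D_2^{-1}+(D_1^{-1/2}+D_3^{-1/2})D_2^{-1/2}\right],
\]
and Young's inequality applies again. In (\ref{eq:boundary}), $p_2^2=-|\vec q_\perp+\vec q_\perp^{\,\prime}|^2$. The integral is real analytic in $s$ below threshold, and so continues the function defined by (I).

\emph{Threshold behavior.}
Set $M=1$. The only denominators that can vanish as $s\to4$ are those of lines 1 and 3 with a physical fermion and a physical boson. They are
\begin{equation}
1-p_1^2=\frac{q_\perp^2+\zeta}{y},\qquad1-p_3^2=\frac{q_\perp^{\prime2}+\zeta}{1-y},\qquad\zeta=\delta+s\left(y-\tfrac12\right)^2 .
\end{equation}
The terms containing both of them contribute
\begin{equation}
-\frac1{(16\pi^3)^2}\int dy\,d^2q_\perp\,d^2q'_\perp\,\frac{(\vec q_\perp+\vec q_\perp^{\,\prime})\cdot(\hat h_1\vec q_\perp+\hat h_3\vec q_\perp^{\,\prime})}{(q_\perp^2+\zeta)(q_\perp^{\prime2}+\zeta)},
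\end{equation}
where $\hat h_1=\alpha_2(p_3^2-s+1)/2+\beta_2+\alpha_2$, and similarly for $\hat h_3$. At the singular point $s=4$, $y=\frac12$, $\vec q_\perp=\vec q_\perp^{\,\prime}=0$, the terms in $\alpha_2$ cancel, and
\[
\hat h_1=\hat h_3=\beta(0)=-(1-1/m_1).
\]
After the azimuthal averages, the numerator is analytic in $\tau=q_\perp^2$ and $\tau'=q_\perp^{\prime2}$ near zero. It vanishes at $\tau=\tau'=0$ and begins with $\beta(0)(\tau+\tau')$.

For an analytic function $H$ and small fixed $\tau_0$,
\[
\int_0^{\tau_0}\frac{H(\tau)\,d\tau}{\tau+\zeta}=-H(-\zeta)\ln\zeta+\text{analytic}.
\]
Near $y=\frac12$, $s=4$, the transverse integrals therefore give
\[
H_0+H_1\ln\zeta+H_2\,\zeta\ln^2\zeta,
\]
with $H_0$, $H_1$, $H_2$ analytic in $y$ and $s$, and $H_2=-2\pi^2\beta(0)$ at that point. The terms of (\ref{eq:boundary}) with at most one vanishing denominator, and the regions where $\tau$ or $\tau'$ exceeds $\tau_0$, contribute only to $H_0$ and $H_1$.

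The remaining integral follows from
\begin{equation}
\int dy\,\zeta^{a}=\sqrt{\frac\pi s}\,\frac{\Gamma(-a-\frac12)}{\Gamma(-a)}\,\delta^{a+1/2}+\text{analytic},
\end{equation}
and from its analogues with powers of $y-\frac12$. The factor $1/\Gamma(-a)$ has simple zeros at $a=0,1,\ldots$. One derivative with respect to $a$ thus shows that $H_1\ln\zeta$ produces only integer and half-integer powers of $\delta$. Two derivatives at $a=1$ show that $\zeta\ln^2\zeta$ produces $(4\pi/3)\,\delta^{3/2}\ln\delta$, together with such powers and terms that are $o(\delta^{3/2})$. The coefficient of $\delta^{3/2}\ln\delta$ in $C^{(4)}$ is
\[
-\frac{1}{(16\pi^3)^2}\left[-2\pi^2\beta(0)\right]\frac{4\pi}3=\frac{\beta(0)}{96\pi^3},
\]
which is Eq.~(\ref{eq:thr}).

\emph{Other mass ratios.}
Since $C^{(4)}$ is analytic and nonconstant for $M=1$, there are $s_1,s_2\in(0,1)$ at which it takes different values. For $s<1$, the denominators in (\ref{eq:boundary}) obey the bounds above uniformly for $M$ in a complex neighborhood of any compact part of $(0,m_1)$. The difference $C^{(4)}(s_1)-C^{(4)}(s_2)$ is therefore real analytic in $M$ on $(0,m_1)$. It is nonzero at $M=1$, so its zeros are isolated.

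\end{document}
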